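\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{hyp}[thm]{Hypotheses}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\LL}{\mathbb L}
\newcommand{\one}{\mathbf 1}
\newcommand{\av}[1]{\langle\!\langle #1\rangle\!\rangle}

\title[A short derivation of non-polynomial fractional diffusions]
{A short derivation of non-polynomial fractional diffusions from the
generalized exclusion with a slow barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cardoso, Gon\c calves and Nahum derived the equation
$\partial_t\rho=\LL F(\rho)$ from a constrained exclusion process with long
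jumps. Here $F$ is a power series and $\LL$ is a fractional Laplacian modified
across a hyperplane. We give a short proof of their theorem, in every dimension
and in all their regimes. It rests on one inequality for the currents, obtained
by time reversal. This inequality makes short jumps negligible and bounds the
fractional energy of block densities, which then converge strongly. No moving
particle lemma, gradient identity or discrete fractional Laplacian is needed. We
also supply a convention for short jumps, without which the rates of the model
can fail to be reversible.
\end{abstract}

\maketitle

\section{Introduction}

A hydrodynamic limit is a law of large numbers in which the density of a particle
system converges to the solution of a partial differential equation. This article
concerns the limit obtained by Cardoso, Gon\c calves and Nahum \cite{CGN}, where
the equation is nonlinear and nonlocal and feels a barrier. Our purpose is to show
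that long jumps allow most of the usual machinery to be dropped from the proof.

\subsection{Generalized exclusion process and hydrodynamic limit}

Each site of $\Z^d$ holds at most $N$ particles. A particle jumps from $x$ to $y$
at a rate proportional to $|x-y|^{-d-\gamma}$, where $0<\gamma<2$, and to a
constraint built from the occupation numbers near $x$ and $y$. Jumps across a fixed
hyperplane carry an extra factor $\alpha_n$. With space scaled by $n$ and time by
$n^\gamma$, the density solves $\partial_t\rho=\LL F(\rho)$. The constraint
determines $F$, and $(\alpha_n)$ determines what happens at the hyperplane.

\subsection{Comparison with previous literature}

Jara \cite{Jara} obtained fractional equations from exclusion and zero-range
processes with long jumps. A slow barrier was added to the exclusion process in
\cite{CGJ}. Long-range versions of the constraints of \cite{GLT} gave
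$F(\rho)=\rho^2$ in \cite{CPG} and higher integer powers in \cite{CG}. Series of
such constraints were used for nearest-neighbor dynamics in \cite{GNS}; see
\cite{Nahum} for a later development in that setting.

The theorem of \cite{CGN} combines these features, and we know of no other proof of
it. That proof follows the entropy method \cite{GPV,KL} and has three long parts.
The first rewrites the current by a gradient identity, and controls the resulting
discrete operators and barrier terms. The second is a two-blocks estimate. As in
\cite{Jara,CPG}, it relies on a moving particle lemma, for which mobile clusters
must be built and transported. The third is an energy estimate, proved afterwards
by duality.

\subsection{Our contributions}

We replace these three parts by applications of Proposition \ref{prop:current}. It
bounds the current, in a weighted $\ell^2$ sense, against any function that is
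unchanged by the corresponding jump.
\begin{itemize}
\item Tested against increments of a test function, it gives tightness and shows
that jumps shorter than $\delta n$ contribute $O(\delta^{1-\gamma/2})$. The
remaining kernel is bounded, so dominated convergence handles it.
\item Tested on nearest-neighbor bonds, it shows that the mean of a product of
occupation numbers at distinct sites of a block depends asymptotically only on the
number of factors. Expanding a square gives the one-block estimate.
\item Tested against differences of $F$ at block densities, it bounds the fractional
energy of those densities. This gives the regularity of the limit. It also gives
strong convergence, which takes the place of the two-blocks estimate.
\end{itemize}
The degeneracy of the constraint plays no part, and the barrier regimes are treated
together. No lemma of \cite{CGN} is used.

Several ingredients are borrowed. Proposition \ref{prop:current} is a form of the
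usual estimate of currents by entropy and integration by parts \cite{KL}, and the
pairing of a forward with a backward martingale in its proof is the device of Lyons
and Zheng \cite{LZ}. Antisymmetric test functions of two points were used for the
energy estimate in \cite{Jara}. Lemma \ref{lem:oneblock} is the second-moment
computation familiar from de Finetti's theorem. In diffusive models, oscillations of
the density have been excluded by analytic arguments before; see
\cite{Var,GH1,GH2}. Uniqueness is proved by Oleinik's method \cite{Vaz}, as in
\cite{CGJ,CGN}.

\subsection{Remarks and open questions}

The setting of \cite{CGN} includes the reversibility of binomial product measures.
For constraints of order three or more, the formula given there can violate it on
short jumps. Remark \ref{rem:rev} explains this and the repair, which changes
nothing when reversibility holds.

When $\gamma>1$ and $\alpha_n\to0$ slowly, \cite{CGN} characterizes the limit points
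without proving convergence, and so do we. We do not revisit the auxiliary results
of \cite{CGN} on fast diffusion and on non-constant reference profiles, which lie
outside its main theorem.

\subsection{Outline of the article}

Section \ref{sec:model} contains the model and the theorem, and Section
\ref{sec:current} the inequality for the currents. Sections \ref{sec:tight},
\ref{sec:energy} and \ref{sec:char} treat tightness, the energy estimates and the
integral equation. The Replacement Lemma is proved in Section \ref{sec:rep}. The
appendices contain two estimates on test functions and the proof of uniqueness.

\section{Microscopic models and main results}\label{sec:model}

\subsection{Stochastic setup}

Fix integers $d,N\ge1$ and numbers $\gamma\in(0,2)$, $T>0$. Let
$\Omega=\{0,\dots,N\}^{\Z^d}$. For $\eta\in\Omega$ put $\tilde\eta=N-\eta$ and
$a_{x,y}(\eta)=\eta(x)\tilde\eta(y)$. If $a_{x,y}(\eta)>0$, then $\eta^{x,y}$ is
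$\eta$ with one particle moved from $x$ to $y$. Let $\nu_\theta$ be the product
measure with marginals Binomial$(N,\theta)$. Let $p(z)=c_\gamma|z|^{-d-\gamma}$ for
$z\ne0$, normalized to be a probability.

The two \emph{sides} of $\R^d$ are $\{u_d<0\}$ and $\{u_d\ge0\}$. A bond $\{x,y\}$
is \emph{fast} if $x$ and $y$ lie on the same side, and \emph{slow} otherwise. Fix
positive numbers $\alpha_n\to\alpha\in[0,\infty)$. Set $\alpha^n_{x,y}=1$ on fast
bonds and $\alpha^n_{x,y}=\alpha_n$ on slow ones.

Constants $C$ may depend on the model, on the entropy bound below and on a fixed
test function, but never on $n$.

\subsection{Infinitesimal generator}

Given real coefficients $b_0$, $b_k^\pm$ and positive integers $\ell_n\to\infty$, let
\[
F(\rho)=b_0+\sum_{k\ge1}\big[b_k^+\rho^k-b_k^-(N-\rho)^k\big],\qquad
\epsilon_m=\sum_{k>m}k(|b_k^+|+|b_k^-|)N^{k-1}.
\]
With $e$ ranging over the canonical basis, the constraint of order $k$ is
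\begin{equation}\label{eq:ck}
c^{(k)}_{x,y}=\frac1{2d}\sum_e\big(r^{(k),e}_{x,y}+r^{(k),e}_{y,x}\big),\qquad
r^{(k),e}_{x,y}(\eta)=\sum_{i=0}^{k-1}\ \prod_{a=1}^{i}\eta(x-ae)
\prod_{b=1}^{k-1-i}\eta(y+be).
\end{equation}
Thus $0\le c^{(k)}_{x,y}\le kN^{k-1}$. Put
\[
s^m_{x,y}(\eta)=\sum_{k=1}^m\big[b_k^+c^{(k)}_{x,y}(\eta)
+b_k^-c^{(k)}_{x,y}(\tilde\eta)\big],\qquad
\hat c^{\,n}_{x,y}=s^{\ell_n}_{x,y}+\one\{\{x,y\}\text{ is fast},\ |x-y|=1\}.
\]
The following are the assumptions of \cite{CGN}.

\begin{hyp}\label{hyp}
(i) $\epsilon_0<\infty$. (ii) There are $\underline b^\pm\ge0$, not both zero, and
integers $k^\pm\ge1$ such that, for all $n,x,y,\eta$,
\[
\hat c^{\,n}_{x,y}(\eta)\ge\underline b^+c^{(k^+)}_{x,y}(\eta)
+\underline b^-c^{(k^-)}_{x,y}(\tilde\eta).
\]
\end{hyp}

Define $c^n_{x,y}$ by averaging $\hat c^{\,n}_{x,y}$ over the ways of sharing
$\eta(x)+\eta(y)$ particles between $x$ and $y$:
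\begin{equation}\label{eq:cn}
c^n_{x,y}=E_{\nu_\theta}\big[\hat c^{\,n}_{x,y}\,\big|\,\eta(x)+\eta(y),\
(\eta(z))_{z\ne x,y}\big].
\end{equation}
This is a finite average which does not depend on $\theta$. The generator, already
accelerated by $n^\gamma$, is
\[
\mathcal L_nf(\eta)=\sum_{x\ne y}q_{x,y}(\eta)\big[f(\eta^{x,y})-f(\eta)\big],\qquad
q_{x,y}=\frac{n^\gamma}{N}\,\alpha^n_{x,y}\,p(y-x)\,c^n_{x,y}\,a_{x,y}.
\]

\begin{rem}\label{rem:rev}
In \cite{CGN} the constraint is $\hat c^{\,n}$ itself. The measure $\nu_\theta$ is
stated there to be reversible, and the proof depends on this. Reversibility means
that $\hat c^{\,n}_{x,y}$ is unchanged by a jump between $x$ and $y$. In that case
$c^n=\hat c^{\,n}$ and the two models coincide. However, it can fail when $y-x$ is a
short multiple of a basis vector. For $d=N=1$, the function $c^{(3)}_{0,1}$ equals
$1/2$ when the occupied sites are $-1,0$, and equals $0$ when they are $-1,1$. Some
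convention is therefore needed, and \eqref{eq:cn} is one. Our proof uses only the
properties in Lemma \ref{lem:rates}, so it covers any other convention that has
them. We claim nothing about non-reversible rates.

We have also read three misprints of \cite{CGN} as its examples and computations
require. They concern an index in \eqref{eq:ck}, the pairing of $a_{x,y}$ with the
jump from $x$ to $y$, and the sign of the fractional Laplacian.
\end{rem}

\begin{lem}\label{lem:rates}
Under Hypotheses \ref{hyp}, $F$ is Lipschitz and strictly increasing on $[0,N]$, and:
\begin{enumerate}
\item[(R1)] $0\le c^n_{x,y}=c^n_{y,x}\le1+\epsilon_0$, and
$c^n_{x,y}(\eta^{x,y})=c^n_{x,y}(\eta)$ whenever $a_{x,y}(\eta)>0$;
\item[(R2)] $c^n_{x,y}\ge1$ on fast bonds of length one;
\item[(R3)] $|c^n_{x,y}-s^m_{x,y}|\le\epsilon_m$ if $1\le m\le\ell_n$ and $|x-y|\ge2m$.
\end{enumerate}
\end{lem}

\begin{proof}
(R1) is clear. (R3) holds because $s^m_{x,y}$ does not involve $\eta(x),\eta(y)$ when
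$|x-y|\ge2m$. Now take $x,y$ so far apart that the sites used near $x$ and near $y$
are all distinct. Then (ii) says that the polynomial defining $s^{\ell_n}_{x,y}$ is
nonnegative for all values of its variables in $\{0,\dots,N\}$. Closer pairs use the
same polynomial, so $s^{\ell_n}_{x,y}\ge0$ always, which gives (R2). Integrating (ii)
against $\nu_{\rho/N}$ for such distant $x,y$ and letting $n\to\infty$ gives
\[
\epsilon_0\ge F'(\rho)\ge\underline b^+k^+\rho^{k^+-1}
+\underline b^-k^-(N-\rho)^{k^--1}>0,\qquad0<\rho<N.\qedhere
\]
\end{proof}

For fixed $n$, each constraint is bounded and depends on a bounded number of sites,
and $p$ is summable. Hence $\mathcal L_n$ generates a Feller process $(\eta_t)$
\cite[Theorem I.3.9]{Lig}. By (R1) and the identity
$\binom Ni\binom Nl\,i(N-l)=\binom N{i-1}\binom N{l+1}(l+1)(N-i+1)$, the measure
$\nu_\theta$ satisfies detailed balance. So the process started from $\nu_\theta$ has
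the same law as its time reversal \cite[Section II.5]{Lig}.

\subsection{Macroscopic operators}

For $\kappa\ge0$ and $u\ne v$, let $K_\kappa(u,v)$ equal
$c_\gamma|u-v|^{-d-\gamma}$ if $u,v$ lie on the same side, and $\kappa$ times this
otherwise. Set $K_\kappa(u,u)=0$. Define
\begin{gather*}
\LL_\delta G(u)=\int_{|v-u|>\delta}K_\alpha(u,v)\,[G(v)-G(u)]\,dv,\qquad
\LL G=\lim_{\delta\to0}\LL_\delta G,\\
\mathcal E(f,h)=\frac12\iint K_\alpha(u,v)\,[f(u)-f(v)]\,[h(u)-h(v)]\,du\,dv.
\end{gather*}
Thus $\LL$ is the operator
$\alpha\Delta^{\gamma/2}+(1-\alpha)\Delta_\star^{\gamma/2}$ of \cite{CGN}. Let
$\mathcal H$ be the Hilbert space of functions with
$\|f\|_2^2+\mathcal E(f,f)<\infty$. It is $H^{\gamma/2}(\R^d)$ if $\alpha>0$, and the
direct sum of the spaces $H^{\gamma/2}$ of the two open half-spaces if $\alpha=0$.

Let $S=C_c^{1,2}([0,T]\times\R^d)$, with one exception. If $d=1$ and $\gamma>1$,
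compact support is relaxed to the requirement that $G$, $\partial_tG$ and their first
two space derivatives decay faster than any power of $|u|$, uniformly in $t$. Let
$S_0$ consist of the functions $G=G^-\one_{\{u_d<0\}}+G^+\one_{\{u_d\ge0\}}$ with
$G^\pm\in S$. Let $S_\star$ consist of those for which $G^-=G^+$ on $\{u_d=0\}$.

\subsection{Hydrodynamic equations}

Let $r_n$ be $1$, $\log n$ or $n^{\gamma-1}$ according as $\gamma<1$, $\gamma=1$ or
$\gamma>1$. There are three regimes, each with its space $X$ of test functions:
\begin{enumerate}
\item[(A)] $\alpha>0$; then $X=S$.
\item[(B)] $\alpha=0$ and $\alpha_nr_n\to0$; then $X=S_0$.
\item[(C)] $\alpha=0$, $\gamma\ge1$ and $\lim\alpha_nr_n\in(0,\infty]$; then $X=S_\star$.
\end{enumerate}

\begin{definition}\label{def:weak}
Let $g:\R^d\to[0,N]$ be measurable. A measurable $\rho:[0,T]\times\R^d\to[0,N]$ is a
\emph{weak solution} of $\partial_t\rho=\LL F(\rho)$, $\rho_0=g$, if
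\begin{enumerate}
\item $\rho-\theta_1\in L^2([0,T]\times\R^d)$ for some $\theta_1\in(0,N)$;
\item $F(\rho)-F(\theta_2)\in L^2(0,T;\mathcal H)$ for some $\theta_2\in(0,N)$;
\item for all $G\in X$ and $t\in[0,T]$,
\[
\mathcal F_t(G):=\langle\rho_t,G_t\rangle-\langle g,G_0\rangle
-\int_0^t\big[\langle\rho_s,\partial_sG_s\rangle
+\langle F(\rho_s),\LL G_s\rangle\big]\,ds=0.
\]
\end{enumerate}
\end{definition}

These are the four notions of solution in \cite[Section 2.4]{CGN}, where regime (A)
is split into $\alpha=1$ and $\alpha\ne1$. The conditions at the barrier are encoded
by $X$. The next lemma is proved in Appendix \ref{app:uniq}.

\begin{lem}\label{lem:uniq}
Exclude regime (C) with $\gamma>1$. Then two weak solutions with the same $g$ agree
almost everywhere in $u$, at every time $t$.
\end{lem}

\subsection{The main theorem}

Let $\mathcal M$ be the Polish space of positive Radon measures on $\R^d$ with the
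vague topology, and let $\pi^n_t=n^{-d}\sum_x\eta_t(x)\delta_{x/n}$. Start the process
from a law $\mu_n$. Write $\E$ for the expectation and $\mathbb Q_n$ for the law of
$\pi^n$ on the Skorohod space $D([0,T],\mathcal M)$.

\begin{thm}[Cardoso, Gon\c calves and Nahum]\label{thm}
Assume Hypotheses \ref{hyp} and one of (A), (B), (C). Let $g:\R^d\to[0,N]$ be
measurable. Suppose that $\langle\pi^n_0,G\rangle\to\langle g,G\rangle$ in
probability for every $G\in C_c(\R^d)$, and that
$H(\mu_n|\nu_\theta)\le C_\theta n^d$ for some $\theta\in(0,1)$ and all $n$.

Then $(\mathbb Q_n)$ is tight, and every limit point is concentrated on paths
$\rho_t(u)\,du$ with $\rho$ a weak solution. Unless (C) holds with $\gamma>1$, the
weak solution $\rho$ is unique, and
$\langle\pi^n_t,G\rangle\to\langle\rho_t,G\rangle$ in probability for all
$t\in[0,T]$ and $G\in C_c(\R^d)$.
\end{thm}

\subsubsection*{Strategy of the proof}
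Proposition \ref{prop:tight} gives tightness and continuity of the limit paths.
Propositions \ref{prop:12} and \ref{prop:3} show that the limit paths are weak
solutions. When Lemma \ref{lem:uniq} applies, $\pi^n$ therefore converges in law to
one deterministic continuous path, and the last assertion follows.

\section{Currents and Dynkin's martingale}\label{sec:current}

For $x\ne y$ define the weight and the current
\[
\omega_{x,y}=n^{\gamma-d}\alpha^n_{x,y}\,p(y-x)
=n^{-2d}K_{\alpha_n}(\tfrac xn,\tfrac yn),\qquad
j_{x,y}(\eta)=c^n_{x,y}(\eta)\,[\eta(x)-\eta(y)].
\]
Put $j_{x,x}=0$, $(\phi,\psi)_n=\sum_{x\ne y}\omega_{x,y}\phi_{x,y}\psi_{x,y}$ and
$\|\phi\|_n^2=(\phi,\phi)_n$. Since $a_{x,y}-a_{y,x}=N[\eta(x)-\eta(y)]$, we have,
with $C_0=N(1+\epsilon_0)$,
\begin{equation}\label{eq:q}
q_{x,y}-q_{y,x}=n^d\omega_{x,y}\,j_{x,y},\qquad0\le q_{x,y}\le C_0n^d\omega_{x,y}.
\end{equation}

A uniformly bounded family $\phi=(\phi_{x,y}(t,\eta))$ of measurable functions is an
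\emph{admissible field} if $\sum\omega_{x,y}\sup|\phi_{x,y}|<\infty$ and
\begin{equation}\label{eq:adm}
\phi_{y,x}=-\phi_{x,y},\qquad
\phi_{x,y}(t,\eta^{x,y})=\phi_{x,y}(t,\eta)\ \text{ whenever }a_{x,y}(\eta)>0.
\end{equation}
For such a field set
\[
I(\phi)=\int_0^T\big(\phi(t,\eta_t),j(\eta_t)\big)_n\,dt,\qquad
Y(\phi)=\int_0^T\|\phi(t,\eta_t)\|_n^2\,dt.
\]
Write $\E_\nu$ for the expectation when the process starts from $\nu_\theta$. The two
path laws have the same relative entropy as their initial laws. So for every bounded
functional $Z$ of the path, the entropy inequality reads
\begin{equation}\label{eq:ent}
\E Z\le C_\theta+n^{-d}\log\E_\nu e^{n^dZ}.
\end{equation}

\begin{prop}\label{prop:current}
Let $C_1^2=8C_0(C_\theta+2)$. For any admissible fields $\phi^1,\dots,\phi^M$ with
$M\le e^{n^d}$,
\[
\E\max_i|I(\phi^i)|\le C_1\big(\E\max_iY(\phi^i)\big)^{1/2}.
\]
\end{prop}

\begin{proof}
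Let $\phi$ be admissible and zero outside finitely many bonds. Put
$\Phi=\operatorname{arsinh}\phi$, which also satisfies \eqref{eq:adm}. Define
\[
J=\sum_{\text{jumps }x\to y\text{ at times }t\le T}\Phi_{x,y}(t,\eta_{t-}),\qquad
A=\int_0^T\sum_{x\ne y}q_{x,y}(\eta_t)\big(e^{\Phi_{x,y}(t,\eta_t)}-1\big)\,dt.
\]
The jumps from $x$ to $y$ form a counting process with bounded intensity
$q_{x,y}(\eta_{t-})$. Hence $e^{J-A}$ is the terminal value of the usual exponential
martingale \cite[Chapter VI]{Bre}, and $\E_\nu e^{J-A}=1$.

Apply this identity to the reversed path and to $\Phi(T-t,\cdot)$. The integral $A$ is
unchanged. A jump $x\to y$ from $\eta$ at time $t$ becomes a jump $y\to x$ from
$\eta^{x,y}$, and it contributes $\Phi_{y,x}(t,\eta^{x,y})=-\Phi_{x,y}(t,\eta)$. Thus
$\E_\nu e^{-J-A}=1$, and
\[
\E_\nu e^{-A}\le\E_\nu\big[e^{-A}\cosh J\big]=1.
\]
Now $e^\Phi-1=\phi+\sqrt{1+\phi^2}-1\le\phi+\phi^2/2$. By antisymmetry and
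\eqref{eq:q}, $A\le\frac12n^d[I(\phi)+C_0Y(\phi)]$. Replacing $\phi$ by
$\mp2\lambda\phi$, with $\lambda>0$, gives
\[
\E_\nu\exp\big(n^d[\pm\lambda I(\phi)-2C_0\lambda^2Y(\phi)]\big)\le1.
\]
By dominated convergence this holds for every admissible field.

Take $Z=\max_i[\lambda|I(\phi^i)|-2C_0\lambda^2Y(\phi^i)]$. Then
$\E_\nu e^{n^dZ}\le2M$, so $\E Z\le C_\theta+2$ by \eqref{eq:ent}. Therefore
\[
\E\max_i|I(\phi^i)|\le\frac{C_\theta+2}{\lambda}+2C_0\lambda\,\E\max_iY(\phi^i).
\]
It remains to optimize over $\lambda$.
\end{proof}

Let $w(u)=(1+|u|)^{-d-1}$. Every $G\in X$ satisfies $|G_t|+|\partial_tG_t|\le Cw$. So
the field $(\nabla G_t)_{x,y}=G_t(x/n)-G_t(y/n)$ is admissible, and
\begin{equation}\label{eq:crude}
|(\nabla G_t,j)_n|\le C\sum_{x\ne y}\omega_{x,y}|(\nabla G_t)_{x,y}|\le Cn^\gamma.
\end{equation}
Let $\nabla^{\le\delta}G$ be its restriction to the bonds with $|x-y|\le\delta n$. The
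next lemma, proved in Appendix \ref{app:test}, is the only place in the passage to
the limit where the regime matters.

\begin{lem}\label{lem:test}
Let $G\in X$ and $0<\delta\le1$. With $C$ independent of $\delta$:
\begin{enumerate}
\item[(a)] $\sup_t\|\LL G_t\|_1\le C$ and
$\sup_t\|\LL G_t-\LL_\delta G_t\|_1\le C\delta^{2-\gamma}$;
\item[(b)] $\sup_t\|\nabla G_t\|_n^2\le C$ and
$\limsup_n\sup_t\|\nabla^{\le\delta}G_t\|_n^2\le C\delta^{2-\gamma}$.
\end{enumerate}
\end{lem}

By \eqref{eq:q}, $\mathcal L_n\langle\pi^n,G_t\rangle=-\frac12(\nabla G_t,j)_n$. Hence
for $G\in X$ Dynkin's martingale is
\begin{equation}\label{eq:dynkin}
M^n_t=\langle\pi^n_t,G_t\rangle-\langle\pi^n_0,G_0\rangle
-\int_0^t\langle\pi^n_s,\partial_sG_s\rangle\,ds
+\frac12\int_0^t\big(\nabla G_s,j(\eta_s)\big)_n\,ds.
\end{equation}
Doob's inequality, \eqref{eq:q} and Lemma \ref{lem:test}(b) give
\begin{equation}\label{eq:doob}
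\E\sup_{t\le T}(M^n_t)^2\le4n^{-2d}\,\E\int_0^T\sum_{x\ne y}
q_{x,y}(\eta_s)(\nabla G_s)_{x,y}^2\,ds\le Cn^{-d}.
\end{equation}

We next express the current through local densities. Let $L=\lceil\log n\rceil$ and
$\Lambda=\{0,\dots,L-1\}^d$. A \emph{block} is a set $z+\Lambda$ with $z\in L\Z^d$.
Each block lies on one side. Let $B(x)$ be the block containing $x$, and $\eta^B$ the
average of $\eta$ over $B$. For $u\in\R^d$ write $[u]=\lfloor nu\rfloor\in\Z^d$ and
$u^n=[u]/n$. Define
\[
\rho^n_t(u)=\eta_t^{B([u])},\qquad
\Theta^n_t(u,v)=F(\rho^n_t(u))-F(\rho^n_t(v)),\qquad
j^n_t(u,v)=j_{[u],[v]}(\eta_t).
\]
These functions are bounded uniformly in $n$. Sums over bonds become integrals:
\begin{equation}\label{eq:sumint}
(\phi,\psi)_n=\iint K_{\alpha_n}(u^n,v^n)\,\phi_{[u],[v]}\,\psi_{[u],[v]}\,du\,dv.
\end{equation}
The following lemma is proved in Section \ref{sec:rep}, from Proposition
\ref{prop:current} and Lemma \ref{lem:rates} alone.

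\begin{lem}[Replacement Lemma]\label{lem:rep}
Let $\Psi_n\to\Psi$ in $L^1([0,T]\times\R^{2d})$ be deterministic functions, and let
$h^n=1$ or $h^n=\Theta^n$. Then
\[
\lim_{n\to\infty}\E\,\Big|\int_0^T\!\!\iint h^n\,
\big(\Psi_n\,j^n-\Psi\,\Theta^n\big)\,du\,dv\,dt\Big|=0.
\]
\end{lem}

\section{Tightness}\label{sec:tight}

\begin{prop}\label{prop:tight}
The sequence $(\mathbb Q_n)$ is tight. Every limit point is concentrated on continuous
paths of the form $\pi_t=\rho_t(u)\,du$ with $0\le\rho\le N$.
\end{prop}

\begin{proof}
Fix $G\in C_c^2(\R^d)$ and $\tau>0$. Apply Proposition \ref{prop:current} to the fields
$\one_{[s,t]}\nabla G$ with $s,t\in n^{-2}\Z\cap[0,T]$ and $0<t-s\le2\tau$. There are
$O(n^4)$ of them, and each has $Y\le C\tau$. By \eqref{eq:crude}, rounding arbitrary
times to this grid changes the last term of \eqref{eq:dynkin} by $O(n^{\gamma-2})$.
With \eqref{eq:doob} we get
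\[
\limsup_{n\to\infty}\E\sup_{|t-s|\le\tau}
|\langle\pi^n_t,G\rangle-\langle\pi^n_s,G\rangle|\le C\sqrt\tau.
\]
Since $\eta\le N$, all the measures $\pi^n_t$ lie in one compact subset of
$\mathcal M$. Its topology is generated by countably many $G\in C^2_c(\R^d)$. The last
display therefore gives tightness, with continuous limits
\cite[Section 13]{Bil}. The bound $\eta\le N$ also gives
$\langle\pi_t,G\rangle\le N\int G$ in the limit, for all $t$ and all $0\le G\in C_c$.
So $\pi_t$ has a density in $[0,N]$. The upper limit of its dyadic averages is a
jointly measurable version.
\end{proof}

From now on, fix a subsequence along which $\mathbb Q_n$ converges. By Skorohod's
representation theorem \cite[Section 6]{Bil}, we may assume that almost surely
\begin{equation}\label{eq:as}
\pi^n_t\to\rho_t(u)\,du\quad\text{vaguely, for every }t\in[0,T].
\end{equation}
The particle process is a function of $\pi^n$, so all estimates on it hold on the new
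probability space. Because $\eta\le N$, \eqref{eq:as} extends to test functions that
are continuous almost everywhere and bounded by $Cw$.

\section{Energy estimates}\label{sec:energy}

For an integer $R\ge1$ and $\delta>0$, let $Q_R=[-R,R)^d$ and
$D=\{(u,v)\in Q_R^2:|u-v|>\delta\}$. We first estimate the block densities.

\begin{lem}\label{lem:energy}
For all $R$ and $\delta$,
\begin{align}
\limsup_{n\to\infty}\E\int_0^T\!\!\int_{Q_R}(\rho^n_t-N\theta)^2\,du\,dt
&\le TN^2C_\theta,\label{eq:L2}\\
\limsup_{n\to\infty}\E\int_0^T\!\!\iint_DK_\alpha\,(\Theta^n_t)^2\,du\,dv\,dt
&\le C_1^2.\label{eq:energy}
\end{align}
\end{lem}

\begin{proof}
Let $Z_B=L^d(\eta_t^B-N\theta)^2/N^2$. Under $\E_\nu$ these variables are independent.
Hoeffding's inequality bounds the probability that $Z_B>a$ by $2e^{-2a}$, so
$\E_\nu e^{Z_B}\le3$. Apply \eqref{eq:ent} to $n^{-d}\sum_BZ_B$, summed over the
$O((n/L)^d)$ blocks that meet $nQ_R$. This gives
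$\E\int_{Q_R}(\rho^n_t-N\theta)^2\le N^2C_\theta+O(L^{-d})$, which proves
\eqref{eq:L2}.

For \eqref{eq:energy}, take
\[
\phi_{x,y}=\one_D(\tfrac xn,\tfrac yn)\Big[F\big(\eta^{B(x)}-L^{-d}\eta(x)\big)
-F\big(\eta^{B(y)}-L^{-d}\eta(y)\big)\Big].
\]
For large $n$, the blocks $B(x)$ and $B(y)$ differ whenever $|x-y|>\delta n$. Then
$\phi_{x,y}$ does not depend on $\eta(x),\eta(y)$, so $\phi$ is admissible. Since $F$
is Lipschitz, the bracket at $([u],[v])$ equals $\Theta^n(u,v)+O(L^{-d})$. Also,
$\Psi_n(u,v)=(\one_DK_{\alpha_n})(u^n,v^n)$ tends to $\one_DK_\alpha$ in $L^1$ by
bounded convergence.

Let $e_n$ be the expectation in \eqref{eq:energy}. By \eqref{eq:sumint},
$\E Y(\phi)=e_n+o(1)$. By \eqref{eq:sumint} and Lemma \ref{lem:rep} with
$h^n=\Theta^n$, also $\E I(\phi)=e_n+o(1)$. Proposition \ref{prop:current} gives
$e_n\le C_1(e_n+o(1))^{1/2}+o(1)$, and \eqref{eq:energy} follows.
\end{proof}

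The kernel is large near the diagonal, so \eqref{eq:energy} rules out oscillations.

\begin{prop}\label{prop:strong}
For every $R$, $\ \E\int_0^T\!\int_{Q_R}(\rho^n_t-\rho_t)^2\,du\,dt\to0$.
\end{prop}

\begin{proof}
Let $1/\sigma$ be a positive integer, and split $Q_R$ into cubes $Q$ of side $\sigma$.
Let $P_\sigma$ replace a function by its average on each cube. Each cube lies on one
side, so $K_\alpha\ge c_\gamma(\sqrt d\,\sigma)^{-d-\gamma}$ on $Q^2$ off the diagonal.
Since $F$ is continuous and strictly increasing, for each $\varepsilon>0$ there is
$C_\varepsilon$ with
\[
(a-b)^2\le\varepsilon+C_\varepsilon\,(F(a)-F(b))^2,\qquad a,b\in[0,N].
\]
Use this when $|u-v|>\delta$, and the bound $N^2$ otherwise. Then
\begin{align*}
\int_{Q_R}(\rho^n_t-P_\sigma\rho^n_t)^2
&=\frac1{2\sigma^d}\sum_Q\iint_{Q^2}\big(\rho^n_t(u)-\rho^n_t(v)\big)^2\,du\,dv\\
&\le\varepsilon|Q_R|+CC_\varepsilon\sigma^\gamma\iint_DK_\alpha(\Theta^n_t)^2
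+C|Q_R|(\delta/\sigma)^d.
\end{align*}
Let $\|\cdot\|$ be the $L^2$ norm with respect to the probability and to $du\,dt$ on
$Q_R\times[0,T]$. Use \eqref{eq:energy} and then let $\delta\to0$:
\[
\limsup_n\|\rho^n-P_\sigma\rho^n\|^2\le\varepsilon T|Q_R|+CC_\varepsilon\sigma^\gamma.
\]
Since $\int_Q\rho^n_t=\pi^n_t(Q)+O(L/n)$, \eqref{eq:as} and bounded convergence give
$\|P_\sigma\rho^n-P_\sigma\rho\|\to0$. Finally, $\|P_\sigma\rho-\rho\|\to0$ as
$\sigma\to0$. Apply the triangle inequality, and let $n\to\infty$, $\sigma\to0$ and
$\varepsilon\to0$ in this order.
\end{proof}

\begin{prop}\label{prop:12}
Almost surely, $\rho$ satisfies conditions (1) and (2) of Definition \ref{def:weak}
with $\theta_1=\theta_2=N\theta$.
\end{prop}

\begin{proof}
By Proposition \ref{prop:strong}, \eqref{eq:L2} and \eqref{eq:energy} hold with $\rho$
in place of $\rho^n$. Let $R\to\infty$ and $\delta\to0$. Monotone convergence gives
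\[
\E\int_0^T\big[\|\rho_t-N\theta\|_2^2+\mathcal E(F(\rho_t),F(\rho_t))\big]\,dt<\infty.
\]
To conclude, note that $|F(\rho)-F(N\theta)|\le\epsilon_0|\rho-N\theta|$.
\end{proof}

\section{Characterization of limit points}\label{sec:char}

\begin{prop}\label{prop:3}
Almost surely, $\rho$ satisfies condition (3) of Definition \ref{def:weak}.
\end{prop}

\begin{proof}
Fix $G\in X$, $t\in[0,T]$ and $\delta\in(0,1]$. The hypothesis on $\mu_n$ gives
$\rho_0=g$. By \eqref{eq:as}, the first three terms on the right of \eqref{eq:dynkin}
converge boundedly to the corresponding terms of $\mathcal F_t(G)$. Split the last
term according to the length of the bond.

\emph{Short bonds.} Proposition \ref{prop:current} and Lemma \ref{lem:test}(b) give
\[
\limsup_n\E\big|I(\one_{[0,t]}\nabla^{\le\delta}G)\big|\le C\delta^{1-\gamma/2}.
\]

\emph{Long bonds.} By \eqref{eq:sumint}, they contribute $\int_0^T\iint\Psi_n\,j^n$, where
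\[
\Psi_n(s,u,v)=\tfrac12\one\{s\le t,\ |u^n-v^n|>\delta\}\,
K_{\alpha_n}(u^n,v^n)\,[G_s(u^n)-G_s(v^n)].
\]
These functions converge almost everywhere to the function $\Psi$ given by the same
formula with $u,v,\alpha$ in place of $u^n,v^n,\alpha_n$. They are dominated by
$C_\delta(w(u)+w(v))(1+|u-v|)^{-d-\gamma}$, so they converge in $L^1$. By Lemma
\ref{lem:rep} with $h^n=1$ and Proposition \ref{prop:strong}, the contribution
converges in mean to
\[
\int_0^T\!\!\iint\Psi(s,u,v)\,[F(\rho_s(u))-F(\rho_s(v))]\,du\,dv\,ds
=-\int_0^t\langle F(\rho_s),\LL_\delta G_s\rangle\,ds.
\]
The equality uses the antisymmetry of $\Psi$ in $(u,v)$.

With \eqref{eq:doob} and Lemma \ref{lem:test}(a), we obtain
$\E|\mathcal F_t(G)|\le C\delta^{1-\gamma/2}$ for every $\delta$. Hence
$\mathcal F_t(G)=0$ almost surely.

Finally, $\mathcal F_t(G)$ is continuous in $t$, because $\rho_t$ is bounded and
vaguely continuous. It is also a continuous function of $(G,\partial_sG,\LL G)$ in
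the space $C([0,T];L^1(\R^d))\times L^1([0,T]\times\R^d)^2$. This space is separable,
and so is each of its subsets. Thus countably many pairs $(t,G)$ suffice, and one null
set serves for all of them.
\end{proof}

\section{Proof of the Replacement Lemma}\label{sec:rep}

Fix $R$; constants in this section may depend on it. Let $\mathcal B$ be the set of
$z\in L\Z^d$ whose block meets $nQ_R$, so $|\mathcal B|\le C(n/L)^d$. For a function
$f$ on $\Omega$ put
\[
\av f=(L/n)^d\sum_{z\in\mathcal B}\E\int_0^Tf(\eta_t(z+\cdot))\,dt.
\]
Then $|\av f|\le C\|f\|_\infty$. Let $\xi$ stand for either $\eta$ or $\tilde\eta$, and
write $\xi_A=\prod_{x\in A}\xi(x)$.

\begin{lem}\label{lem:exch}
For fixed $m$, $\av{\xi_A-\xi_{A'}}\to0$ uniformly over $m$-element sets
$A,A'\subset\Lambda$.
\end{lem}

\begin{proof}
Suppose first that $A=A_0\cup\{x\}$ and $A'=A_0\cup\{y\}$, with $x,y\notin A_0$ and
$|x-y|=1$. For $z\in\mathcal B$ set
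\[
\phi_{z+x,z+y}=-\phi_{z+y,z+x}=\xi_{z+A_0}\big/c^n_{z+x,z+y},
\]
and let $\phi$ vanish on all other bonds. These bonds lie inside blocks, so they are
fast and have weight $c_\gamma n^{\gamma-d}$. By (R1) and (R2), $\phi$ is admissible and
bounded by $N^{m-1}$. The constraint cancels in $\phi\,j$, so
\[
\E I(\phi)=\pm2c_\gamma n^\gamma L^{-d}\av{\xi_A-\xi_{A'}},\qquad
Y(\phi)\le C_mn^\gamma L^{-d}.
\]
Proposition \ref{prop:current} gives
$|\av{\xi_A-\xi_{A'}}|\le C_mL^{d/2}n^{-\gamma/2}$.

In general, order $\Lambda$ along a nearest-neighbor path that visits each site once.
Sliding the points of a set to the start of this path takes at most $mL^d$ moves of
the above kind. So the general bound is $C_mL^{3d/2}n^{-\gamma/2}$, which tends to
zero.
\end{proof}

\begin{lem}[One-block estimate]\label{lem:oneblock}
Let $A\subset\Z^d$ be a fixed set with $m$ elements. Put
$U=L^{-d}\sum_{x\in\Lambda}\xi_{x+A}$ and $V=(\xi^\Lambda)^m$. Then $\av{|U-V|}\to0$.
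\end{lem}

\begin{proof}
Each of $U^2$, $UV$ and $V^2$ is an average of products of $2m$ occupation numbers.
In all but a fraction $O(1/L)$ of these products, the $2m$ sites are distinct and lie
in $\Lambda$. By Lemma \ref{lem:exch}, $\av{U^2}$, $\av{UV}$ and $\av{V^2}$ therefore
differ by $o(1)$. Hence $\av{(U-V)^2}\to0$, and the Cauchy--Schwarz inequality
concludes.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:rep}]
Since $h^n$, $j^n$ and $\Theta^n$ are uniformly bounded, we may assume that
$\Psi_n=\Psi$ is continuous, with compact support in $[0,T]\times D$ for some $R$ and
$\delta$. The sets on which the pair of blocks $B=B([u])$, $B'=B([v])$ is constant
are cubes of side $L/n$. On each of them $h^n$ is constant and $\Psi$ oscillates by
$o(1)$. So we may replace $j^n$ by its average over the cube,
\[
\bar j^n_t(u,v)=L^{-2d}\sum_{x\in B,\,y\in B'}j_{x,y}(\eta_t).
\]
It suffices to show that $\E\int_0^T\iint_D|\bar j^n-\Theta^n|\to0$.

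Fix $m$. For large $n$, (R3) applies to all the pairs $x,y$ that occur. It shows that
$j_{x,y}$ is within $N\epsilon_m$ of
\[
\sum_{k=1}^m\big[b_k^+j^{(k)}_{x,y}(\eta)-b_k^-j^{(k)}_{x,y}(\tilde\eta)\big],\qquad
j^{(k)}_{x,y}(\xi)=c^{(k)}_{x,y}(\xi)\,[\xi(x)-\xi(y)].
\]
By \eqref{eq:ck}, $j^{(k)}_{x,y}(\xi)$ is a fixed linear combination of products
$\xi_{x+A}\,\xi_{y+A'}$, where $A,A'$ do not depend on $x,y$. The average of such a
product over $B\times B'$ is an average over $B$ times an average over $B'$. By Lemma
\ref{lem:oneblock} we may replace it by $a^{|A|}b^{|A'|}$, where $a=\xi^B$ and
$b=\xi^{B'}$. The error vanishes after applying $\E\int_0^T\iint_D|\cdot|$. This
substitution turns $j^{(k)}_{x,y}(\xi)$ into
\[
(a-b)\sum_{i=0}^{k-1}a^ib^{k-1-i}=a^k-b^k.
\]
Summing over $k\le m$ gives $F_m(\eta^B)-F_m(\eta^{B'})$, where $F_m$ is the $m$-th
partial sum of $F$. Since $|F-F_m|\le N\epsilon_m$,
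\[
\limsup_n\E\int_0^T\!\!\iint_D|\bar j^n-\Theta^n|\le3NT|D|\,\epsilon_m.
\]
Let $m\to\infty$.
\end{proof}

\appendix

\section{Estimates on test functions}\label{app:test}

\begin{proof}[Proof of Lemma \ref{lem:test}]
The functions $G^\pm_t$ and their first two derivatives are bounded by $Cw$, and
$w(v)\le Cw(u)$ if $|u-v|\le1$. Therefore
\begin{equation}\label{eq:lip}
|G_t(u)-G_t(v)|\le Cw(u)|u-v|\qquad\text{for }|u-v|\le1,
\end{equation}
unless we are in regime (B) and $u,v$ lie on opposite sides. (In regime (C), split the
segment where it crosses the barrier.) In the excluded case $K_\alpha(u,v)=0$ and
$|G_t(u)-G_t(v)|\le Cw(u)$.

(a) For $0<\delta'<\delta$,
\[
(\LL_{\delta'}-\LL_\delta)G_t(u)=\int_{\delta'<|z|\le\delta}
K_\alpha(u,u+z)\,[G_t(u+z)-G_t(u)]\,dz.
\]
Where $|z|<|u_d|$, both $u+z$ and $u-z$ lie on the side of $u$. Pairing $z$ with $-z$
and using Taylor's formula, we bound the integrand by $Cw(u)|z|^{2-d-\gamma}$. Where
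$|z|\ge|u_d|$, \eqref{eq:lip} bounds it by $Cw(u)|z|^{1-d-\gamma}$. In particular,
$\LL G_t(u)$ exists for $u_d\ne0$. Since $\int_{|u_d|\le|z|}w(u)\,du\le C|z|$,
integrating first in $u$ gives
\[
\|(\LL_{\delta'}-\LL_\delta)G_t\|_1\le C\int_{|z|\le\delta}|z|^{2-d-\gamma}\,dz
\le C\delta^{2-\gamma}.
\]
Let $\delta'\to0$, and note that $\|\LL_1G_t\|_1\le C\|G_t\|_1$.

(b) We have $\sum_xw(x/n)\le Cn^d$. So the bonds with $|x-y|\le\delta n$ on which
\eqref{eq:lip} holds contribute at most
\[
Cn^{\gamma-2}\sum_{0<|z|\le\delta n}|z|^{2-d-\gamma}\le C\delta^{2-\gamma}.
\]
The other short bonds are the slow bonds in regime (B). For given $z$, the sites $x$
with $\{x,x+z\}$ slow fill $|z_d|$ hyperplanes. On each of them,
$\sum w(x/n)\le Cn^{d-1}$. These bonds therefore contribute at most
\[
C\alpha_nn^{\gamma-1}\sum_{0<|z|\le n}|z|^{1-d-\gamma}\le C\alpha_nr_n\longrightarrow0
\qquad(n\ge2).
\]
Finally, the bonds with $|x-y|>n$ contribute at most
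$Cn^\gamma\sum_{|z|>n}|z|^{-d-\gamma}\le C$.
\end{proof}

\section{Uniqueness of weak solutions}\label{app:uniq}

\begin{proof}[Proof of Lemma \ref{lem:uniq}]
\emph{Step 1: the time-independent elements of $X$ are dense in $\mathcal H$.}
In regime (A), this is the density of $C_c^\infty(\R^d)$ in $H^{\gamma/2}(\R^d)$
\cite[Theorem 2.4]{DPV}. Even reflection maps $H^{\gamma/2}$ of a half-space into
$H^{\gamma/2}(\R^d)$, since folding does not increase distances. So when $\alpha=0$ the
functions $G$ with $G^\pm\in C_c^\infty(\R^d)$ are dense. This settles regime (B).

In regime (C) with $\gamma=1$, take such a $G$. Let $\chi\in C_c^\infty(\R)$ equal $1$
near $0$, and put $G_m(u)=(1-\chi(mu_d))G(u)$. Then $G_m\in S_\star$ and $G_m\to G$ in
$L^2$. Expanding the increment of the product and integrating out the first $d-1$
coordinates of $v$, and then those of $u$, gives
\[
\mathcal E(G_m,G_m)\le C\mathcal E(G,G)
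+C\iint_{\R^2}\frac{(\chi(ma)-\chi(mb))^2}{(a-b)^2}\,da\,db.
\]
The last integral is finite and independent of $m$. Hence $G_m\to G$ weakly in
$\mathcal H$. A subspace has the same weak and strong closure, so the claim follows.

\emph{Step 2: the difference of two solutions is square integrable.}
Let $\rho,\rho'$ be weak solutions, with constants $\theta_1,\theta_1'$ in condition
(1). Put $\zeta=\rho-\rho'$ and $f=F(\rho)-F(\rho')$. For time-independent $G\in X$,
\begin{equation}\label{eq:diff}
\langle\zeta_t,G\rangle=\int_0^t\langle f_s,\LL G\rangle\,ds.
\end{equation}
Take $G=R^{-d}\varphi(\cdot/R)$, with $\varphi\in C_c^\infty(\R^d)$ and $\int\varphi=1$.
By scaling, $\|\LL G\|_1=R^{-\gamma}\|\LL\varphi\|_1$. So
$\int_0^T\langle\zeta_t,G\rangle\,dt\to0$ as $R\to\infty$. As $\|G\|_2\to0$, condition
(1) shows that the same integral tends to $T(\theta_1-\theta_1')$. Thus
$\theta_1=\theta_1'$ and $\zeta\in L^2$. Since $F$ is Lipschitz, $f\in L^2$ too, and
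condition (2) gives $f\in L^2(0,T;\mathcal H)$.

\emph{Step 3: Oleinik's argument.}
Symmetrizing $\langle f_s,\LL_\delta G\rangle$ and letting $\delta\to0$ with Lemma
\ref{lem:test}(a) gives $\langle f_s,\LL G\rangle=-\mathcal E(f_s,G)$ for almost every
$s$. With $W_t=\int_0^tf_s\,ds\in\mathcal H$, \eqref{eq:diff} becomes
$\langle\zeta_t,G\rangle=-\mathcal E(W_t,G)$. By Step 1 this extends to all
$G\in\mathcal H$ whenever $\zeta_t\in L^2$. Take $G=f_t$ and integrate in $t$:
\[
\int_0^T\langle\zeta_t,f_t\rangle\,dt=-\int_0^T\mathcal E(W_t,f_t)\,dt
=-\tfrac12\mathcal E(W_T,W_T)\le0.
\]
Since $F$ is strictly increasing, $\zeta f>0$ wherever $\zeta\ne0$. Hence $\zeta$ and
$f$ vanish almost everywhere. Now \eqref{eq:diff} gives $\zeta_t=0$ almost everywhere,
for every $t$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bil} P. Billingsley, \emph{Convergence of Probability Measures}, 2nd ed.,
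Wiley, 1999.

\bibitem{Bre} P. Br\'emaud, \emph{Point Processes and Queues}, Springer, 1981.

\bibitem{CPG} P. Cardoso, R. de Paula and P. Gon\c calves, Derivation of the fractional
porous medium equation from a microscopic dynamics, arXiv:2205.00812.

\bibitem{CG} P. Cardoso and P. Gon\c calves, Linear and nonlinear fractional PDEs from
interacting particle systems, arXiv:2407.02246.

\bibitem{CGJ} P. Cardoso, P. Gon\c calves and B. Jim\'enez-Oviedo, Hydrodynamic behavior
of long-range symmetric exclusion with a slow barrier: superdiffusive regime,
\emph{Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)} 25 (2024), 1813--1876.

\bibitem{CGN} P. Cardoso, P. Gon\c calves and G. Nahum, Derivation of non-polynomial
fractional diffusions from the generalized exclusion with a slow barrier,
arXiv:2412.12414.

\bibitem{DPV} E. Di Nezza, G. Palatucci and E. Valdinoci, Hitchhiker's guide to the
fractional Sobolev spaces, \emph{Bull. Sci. Math.} 136 (2012), 521--573.

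\bibitem{GH1} B. Gess and D. Heydecker, The porous medium equation: large deviations
and gradient flow with degenerate and unbounded diffusion, arXiv:2303.11289.

\bibitem{GH2} B. Gess and D. Heydecker, The porous medium equation: multiscale
integrability in large deviations, arXiv:2602.09547.

\bibitem{GLT} P. Gon\c calves, C. Landim and C. Toninelli, Hydrodynamic limit for a
particle system with degenerate rates, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.}
45 (2009), 887--909.

\bibitem{GNS} P. Gon\c calves, G. Nahum and M. Simon, From exclusion to slow and fast
diffusion, arXiv:2301.06585.

\bibitem{GPV} M. Z. Guo, G. C. Papanicolaou and S. R. S. Varadhan, Nonlinear diffusion
limit for a system with nearest neighbor interactions, \emph{Comm. Math. Phys.} 118
(1988), 31--59.

\bibitem{Jara} M. Jara, Hydrodynamic limit of particle systems with long jumps,
arXiv:0805.1326.

\bibitem{KL} C. Kipnis and C. Landim, \emph{Scaling Limits of Interacting Particle
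Systems}, Springer, 1999.

\bibitem{Lig} T. M. Liggett, \emph{Interacting Particle Systems}, Springer, 1985.

\bibitem{LZ} T. J. Lyons and W. A. Zheng, A crossing estimate for the canonical process
on a Dirichlet space and a tightness result, \emph{Ast\'erisque} 157--158 (1988),
249--271.

\bibitem{Nahum} G. S. Nahum, Hydrodynamic limit with a Weierstrass-type result,
arXiv:2601.10568.

\bibitem{Var} S. R. S. Varadhan, Scaling limits for interacting diffusions,
\emph{Comm. Math. Phys.} 135 (1991), 313--353.

\bibitem{Vaz} J. L. V\'azquez, \emph{The Porous Medium Equation: Mathematical Theory},
Oxford University Press, 2007.

\end{thebibliography}

\end{document}
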